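\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Pf}{Pf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Picard lattices of all Fermi K3 surfaces]{The Bhabha surface and the Picard lattices of all Fermi K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The K3 surface of $2$-loop Bhabha scattering and the Ap\'ery--Fermi pencil belong to the three-dimensional family $x+a/x+y+b/y+z+c/z=t$ with $abc\neq0$. We determine the Picard lattice of every member of this family, over every algebraically closed field. The main step is an explicit relation with the Kummer surface of a curve of genus two. We also decide exactly which complex K3 surfaces of Picard number $20$ occur in the family.
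\end{abstract}
\maketitle

\section*{Introduction}

In Bhabha scattering it is convenient to write each of the three Mandelstam variables as $-m^2(1-x_i)^2/x_i$, see \cite{HS}. The linear relation between them then becomes the equation
\[ B\colon\ x_1+\frac1{x_1}+x_2+\frac1{x_2}+x_3+\frac1{x_3}=2 .\]
J. Henn asked whether this surface, in another birational model, has a rational parametrisation. D. Festi and D. van Straten \cite{FvS} gave a negative answer. Their main theorem says that in characteristic zero $B$ is birational to a K3 surface with geometric Picard lattice
\[ U\oplus E_8(-1)^2\oplus\langle-4\rangle\oplus\langle-2\rangle .\]
Replacing $2$ by a parameter $t$ gives the Ap\'ery--Fermi pencil. They also computed the lattices of its generic fibre and of the fibres $t=-2,\pm6$.

If the three variables are given different weights, as happens for the Fermi surfaces of an anisotropic crystal, one obtains after rescaling the surfaces
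\begin{equation}\label{eq:F}
x_1+\frac{a_1}{x_1}+x_2+\frac{a_2}{x_2}+x_3+\frac{a_3}{x_3}=t,\qquad a_1a_2a_3\neq0 .
\end{equation}
We compute the Picard lattice of each of these surfaces, with no genericity assumption and no restriction on the characteristic.

Over $\C$ the following was known. The generic lattice and the periods of the pencil go back to Peters and Stienstra \cite{PS}. Its relation with $6$-isogenous elliptic curves is explained in \cite{Do,BL}, the fibres $t=2,10$ are studied in \cite{BL,BL2}, and the automorphisms of the general fibre in \cite{Shim}. The very general surface \eqref{eq:F} is birational to the Hessian of a cubic surface without Sylvester form and has transcendental lattice $U\oplus U(2)\oplus\langle-4\rangle$, see \cite{DvG,Ko}. Koike \cite{Ko} inverted the period map of this family by Siegel modular forms of level two, so one expects an abelian surface behind each member. We construct it algebraically.

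Let $k$ be an algebraically closed field of characteristic $p\ge0$, and let $\{i,j,l\}=\{1,2,3\}$. Unless $p=2$ and $t=0$, we attach to \eqref{eq:F} a principally polarised abelian surface $(A,\Theta)$ and a subgroup scheme $H\subset A[2]$ with $A[2]/H\cong\F_2^2$.
\begin{enumerate}
\item[(i)] For $p\ne2$ and $t\neq0$, choose binary quadratic forms $G_1,G_2,G_3$ with
\[ a_i=\disc(G_i)\Res(G_j,G_l),\qquad t=2\det(G_1,G_2,G_3).\]
Then $A$ is the Jacobian of $y^2=G_1G_2G_3$, and $H$ is generated by the differences of the two Weierstrass points belonging to each $G_i$. We also allow this construction for $t=0$ when such $G_i$ exist.
\item[(ii)] For $p\neq2$ and $t=0$, choose $e_i,e_i'\in k$ with $a_i=(e_j-e_l)(e'_j-e'_l)$. Then $A$ is the product of the curves $y^2=\prod(x-e_i)$ and $y^2=\prod(x-e_i')$, and $H$ is generated by the points $((e_i,0),(e_i',0))$.
\item[(iii)] For $p=2$ and $t\ne0$, let $A$ be the Jacobian of the ordinary curve
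\[ y^2+y=\frac1{t^2}\Big(\frac{a_1}{x}+\frac{a_2}{x+1}+a_3x\Big),\]
and let $H$ be the kernel of Frobenius.
\end{enumerate}
The choices in (i) and (ii) are always possible (Lemma~\ref{l:exist}).

Put $K=E_8(-1)\oplus D_4(-1)^2$. Its discriminant form is the split quadratic form of dimension four over $\F_2$, so we can fix an isomorphism $K^\vee/K\cong\End(A[2]/H)$, written $\kappa\mapsto\bar\kappa$, with $\kappa^2\equiv\det\bar\kappa\pmod 2$. For $L\in\NS(A)$ let $\varphi_L$ be the corresponding symmetric endomorphism of $(A,\Theta)$. We define
\[ \Lambda(A,H)=\big\{(L,\kappa)\in\NS(A)\times K^\vee:\ \varphi_L(H)\subset H,\ \ \varphi_L|_{A[2]/H}=\bar\kappa\big\},\]
with $(L,\kappa)^2=\frac12L^2+\kappa^2$. Finally, put $s_1=a_1+a_2+a_3$ and $s_2=a_1a_2+a_2a_3+a_3a_1$.

\bigskip
\centerline{\bf Theorem A}
\medskip
{\em Every surface \eqref{eq:F} is birational to a K3 surface $S=S_{a,t}$. Unless $p=2$ and $t=0$, we have
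\[ \Pic S\cong\Lambda(A,H),\qquad\text{and in particular}\quad \rho(S)=16+\rho(A).\]
If $p=2$ and $t=0$, then $\rho(S)=22$. The Artin invariant is $3$ if $s_1s_2\prod_{i<j}(a_i+a_j)\ne0$, it is $1$ if $a_1=a_2=a_3$ or $s_1=s_2=0$, and it is $2$ in all other cases.}
\bigskip

The Artin invariant $\sigma$ is defined by $\det\Pic S=-p^{2\sigma}$, and it determines the lattice \cite{RS}.

Next we ask which surfaces of Picard number $20$ occur besides $B$. We write $[\alpha,\beta,\gamma]$ for the even lattice on which $\frac12\tau^2$ is the form $\alpha x^2+\beta xy+\gamma y^2$.

\bigskip
\centerline{\bf Theorem B}
\medskip
{\em A complex K3 surface of Picard number $20$ with transcendental lattice $T=[\alpha,\beta,\gamma]$ is isomorphic to some $S_{a,t}$ if and only if $\alpha\beta\gamma$ is even and $T$ is not isometric to one of the following $18$ lattices:}
\[\begin{array}{llllll}
{[1,0,1]},&[1,1,2],&[2,1,2],&[1,0,3],&[3,0,9],&[5,0,15],\\
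{[1,0,4]},&[3,0,12],&[1,0,11],&[3,2,4],&[1,0,35],&[4,2,9],\\
{[1,0,8]},&[3,2,3],&[1,0,20],&[4,0,5],&[3,0,8],&[5,2,5].
\end{array}\]
\medskip

In particular $B$, with $T=[1,0,2]$, has the smallest discriminant among the complex members of Picard number $20$. On the Ap\'ery--Fermi pencil, Theorem A takes the same shape as the theorem of \cite{FvS}.

\bigskip
\centerline{\bf Theorem C}
\medskip
{\em Let $a=(1,1,1)$. If $p\in\{2,3\}$ and $t=0$, then $\rho(S)=22$ and $\sigma=1$. Otherwise there is an $r\in k\setminus\{0,1,3,9\}$ with
\[ t^2=\frac{(r^2-9)^2}{r(r-1)(r-9)} .\]
Let $E$ be the elliptic curve $y^2+(r-3)xy+(r-1)y=x^3$, and let $E'$ be its quotient by the group of order six generated by $(0,0)$ and $(-1,-1)$. Then
\[ \Pic S\cong U\oplus E_8(-1)^2\oplus\Hom(E,E')(-1),\]
where $\Hom(E,E')$ carries the form $f^2=2\deg f$.}
\bigskip

Over $\C$, Theorem C is essentially contained in \cite{PS,Do,BL}. The lattice $\Hom(E,E')$ is also familiar from Shioda's work \cite{Sh07} on Inose's fibration in characteristic $\neq2,3$. Our proof covers every fibre in every characteristic. All results concern geometric Picard lattices, and we do not treat the Galois action.

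\section{The family and its representation as a double plane}

On the plane with homogeneous coordinates $\mu_1,\mu_2,\mu_3$ consider the function
\[ \Phi(\mu)=(\mu_1+\mu_2+\mu_3)\Big(\frac{a_1}{\mu_1}+\frac{a_2}{\mu_2}+\frac{a_3}{\mu_3}\Big).\]
The substitution $w=x_1+x_2+x_3$, $\mu=(x_1:x_2:x_3)$ transforms \eqref{eq:F} birationally into
\begin{equation}\label{eq:D}
w^2-tw+\Phi(\mu)=0 .
\end{equation}
This surface is integral, because $\Phi$ has a simple pole along $\mu_1=0$. For $p\neq2$ it is the double plane $y^2=t^2-4\Phi(\mu)$. Note also that $(a,t)$ and $(\nu^2a,\nu t)$ give isomorphic surfaces for $\nu\in k^*$.

Let $W$ be the space of binary quadratic forms. For $p\ne2$ it carries a non-degenerate symmetric bilinear form with $\langle G,G\rangle=\disc G$, and one has the classical identities
\begin{equation}\label{eq:inv}
\begin{aligned}
4\Res(G,G')&=\langle G,G'\rangle^2-\langle G,G\rangle\langle G',G'\rangle,\\
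\det\big(\langle G_i,G_j\rangle\big)&=-4\det(G_1,G_2,G_3)^2 .
\end{aligned}
\end{equation}
Here $\det(G_1,G_2,G_3)$ is the determinant of the matrix of coefficients.

\begin{lemma}\label{l:exist}
Let $p\neq2$. If $t\ne0$, there are forms $G_i$ as in \textup{(i)}. If $t=0$, there are elements $e_i,e_i'$ as in \textup{(ii)}.
\end{lemma}
\begin{proof}
Let $t\neq0$. The polynomial
\[4\prod_i(1+4ma_i)-\big(2+m(4s_1-t^2)\big)^2\]
in $m$ has degree three, constant term $0$ and linear coefficient $4t^2$. So it has a root $m\neq0$. Choose square roots $g_i$ of $1+4ma_i$ with $2g_1g_2g_3=2+m(4s_1-t^2)$. The symmetric matrix with diagonal entries $1$ and $(j,l)$-entry $g_i$ has determinant $-mt^2\ne0$, so it is the Gram matrix of a basis $G_1,G_2,G_3$ of $W$. Put $\delta=\det(G_1,G_2,G_3)$. By \eqref{eq:inv} we have $\disc(G_i)\Res(G_j,G_l)=ma_i$ and $4\delta^2=mt^2$. It remains to multiply $G_1$ by $t/(2\delta)$.

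Let $t=0$, and take a common point of the line $\sum u_i=0$ and the conic $\sum a_iu_ju_l=0$. No $u_i$ vanishes, since otherwise all three would. Both triples $(u_i)$ and $(a_i/u_i)$ have sum zero, so they are the cyclic differences of triples $(e_i)$ and $(e_i')$.
\end{proof}

Since $a_1a_2a_3\ne0$, the curves in (i) and (ii) are smooth.

\section{Transformation to a Kummer surface}

Let $Y=\Km(A)$ be the minimal resolution of $A/\pm1$. The next lemma is a form of Hermite's description of the Jacobian of a curve of genus one. For its use on K3 surfaces compare \cite{vG}.

\begin{lemma}\label{l:conics}
Let $p\neq2$. Let $Q_1,Q_2,Q_3$ be ternary quadratic forms such that the conic $Q_1=uQ_2$ over $k(u)$ is smooth and meets $Q_3=0$ in four distinct points. Then $u=Q_1/Q_2$ defines a genus one fibration on the double plane $w^2=Q_1Q_2Q_3$. Its Jacobian fibration is birational to the double plane
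\[ y^2=\lambda_1\lambda_2\lambda_3\det(\lambda_1Q_1+\lambda_2Q_2+\lambda_3Q_3).\]
\end{lemma}
\begin{proof}
After dividing $w$ by $Q_2$, the generic fibre becomes the smooth intersection $\Gamma$ of the quadrics $Q_1-uQ_2=0$ and $uQ_3-w^2=0$ in $\P^3$. The rulings of the quadrics containing $\Gamma$ cut out the pencils of degree two on $\Gamma$. Hence $\Pic^2_\Gamma$ is the discriminant double cover of this pencil of quadrics (see \cite{Wa}), namely
\[ y^2=-\det(\lambda Q_1-\lambda uQ_2+uQ_3).\]
The right side is a cubic in $\lambda$. So this curve has a rational point and is the Jacobian of $\Gamma$. Now $(\lambda,u)\mapsto(\lambda:-\lambda u:u)$ is birational, and the product of these three coordinates is $-(\lambda u)^2$.
\end{proof}

\begin{proposition}\label{p:geom}
In case \textup{(i)}, the surface \eqref{eq:F} is birational to the Jacobian fibration of a genus one fibration on $Y$. In cases \textup{(ii)} and \textup{(iii)} it is birational to $Y$.
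\end{proposition}
\begin{proof}
(i) A pair of points of the curve determines a pair of points of $\P^1$, that is, a point $q\in\P(W)$. This represents $Y$ as the double plane $w^2=Q_1Q_2Q_3$, where
\[ Q_i(q)=-4\Res(q,G_i)=\langle G_i,G_i\rangle\langle q,q\rangle-\langle q,G_i\rangle^2 .\]
The branch curve consists of six lines, no three of them concurrent. So the pencil $Q_1=uQ_2$ has four base points in general position. On each line of $Q_3$ it cuts out a pencil of degree two without base points, which is separable as $p\ne2$. Thus Lemma~\ref{l:conics} applies.

Let $M$ be the endomorphism $\sum\lambda_i\langle G_i,\cdot\rangle G_i$ of $W$. Its characteristic polynomial $X^3-c_1X^2+c_2X-c_3$ is that of the matrix $(\lambda_i\langle G_i,G_j\rangle)$. With $\mu_i=\lambda_i\disc G_i$, the identities \eqref{eq:inv} give
\[ c_1=\sum\mu_i,\qquad c_2=-4\lambda_1\lambda_2\lambda_3\sum\frac{a_i}{\mu_i},\qquad c_3=-t^2\lambda_1\lambda_2\lambda_3 .\]
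We have $\sum\lambda_iQ_i(q)=\langle q,(c_1-M)q\rangle$. Up to a constant factor, the determinant of this form is therefore
\[ \det(c_1-M)=c_1c_2-c_3=\lambda_1\lambda_2\lambda_3\big(t^2-4\Phi(\mu)\big).\]
So the Jacobian fibration is birational to \eqref{eq:D}.

(ii) Now $Y$ is birational to $w^2=Q_1Q_2Q_3$ with $Q_i=(x-e_iz)(x'-e_i'z)$. Up to a constant factor, $\det(\sum\lambda_iQ_i)$ equals
\[ \Big(\sum\lambda_i\Big)\Big(\sum\lambda_i\sum\lambda_ie_ie_i'-\sum\lambda_ie_i\sum\lambda_ie_i'\Big)=\lambda_1\lambda_2\lambda_3\Phi(\lambda).\]
In particular the conic $Q_1=uQ_2$ is smooth. It meets each line of $Q_3$ in the point $z=0$ and in one moving point. These four points are distinct and rational over $k(u)$. So Lemma~\ref{l:conics} applies, and the fibration has a section and is its own Jacobian.

(iii) For two points $(x,y)$ and $(x',y')$ of the curve put
\[ w=t(y+y'),\qquad\mu=\big(xx',\,(x+1)(x'+1),\,1\big).\]
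Then $\sum\mu_i=x+x'$, and adding the two equations of the curve gives \eqref{eq:D}. The function field of $Y$ contains $w$ and has degree two over $k(x+x',xx')$, so it is the function field of \eqref{eq:D}.
\end{proof}

For $p\ne2$ let $N_v\subset Y$ be the exceptional curve belonging to $v\in A[2]$. In case (i), the curves $N_v$ with $v\neq0$ lie over the fifteen nodes of the branch curve. The four base points of the pencil correspond to the differences of a Weierstrass point of $G_1$ and one of $G_2$. These differences form a coset $H'\ne H$ of $H$. If $h$ is the pullback of a line, the class of a fibre is therefore
\begin{equation}\label{eq:fibre}
F=2h-\sum_{v\in H'}N_v,\qquad\text{where } h^2=2 \text{ and } h\cdot N_v=0\text{ for }v\in H'.
\end{equation}

\section{Intersection numbers on a Jacobian fibration}

Over $\C$ the following lemma is due to Mukai and Keum \cite{Mu,Ke}. We give a proof that works in any characteristic.

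\begin{lemma}\label{l:jac}
Let $f\colon Y\to\P^1$ be a genus one fibration on a K3 surface, with smooth generic fibre and fibre class $F$. Its relatively minimal Jacobian fibration $J$ is a K3 surface, and
\[\Pic J\cong U\oplus F^\perp/\Z F,\]
where $F^\perp$ is taken in $\Pic Y$.
\end{lemma}
\begin{proof}
A fibration on a K3 surface has no multiple fibres, so $f$ has a section over the henselisation at any point $b\in\P^1$. By uniqueness of minimal models, this section gives an isomorphism $\theta_b$ between $Y$ and $J$ over the henselisation. It respects the canonical identification of the Jacobians of the generic fibres. Hence the two fibrations have the same sheaf $R^1f_*\mathcal O=\mathcal O(-2)$, and $J$ is a K3 surface by the canonical bundle formula. As $J$ has a section, it remains to show that the lattices $F^\perp/\Z F$ of $Y$ and of $J$ are isometric.

By Tsen's theorem, the divisor classes of degree zero on either generic fibre form the Mordell--Weil group of $J$. On either surface, send $D\in F^\perp$ to $(\xi,(m_b)_b)$, where $\xi$ is its restriction to the generic fibre and $m_b$ lists its degrees on the components of the fibre over $b$. The kernel of this map is $\Z F$. Two extensions of $\xi$ differ by fibre components. So a tuple lies in the image exactly when each $m_b$ comes from an extension of $\xi$ over the henselisation at $b$. The $\theta_b$ therefore identify the two images.

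To compare the forms, write $D=\tilde\xi+\sum_b Z_b$, where $Z_b$ is a rational combination of components over $b$ and $\tilde\xi$ is orthogonal to all fibre components. Then $D^2=\tilde\xi^2+\sum Z_b^2$, and $Z_b^2$ is determined by $m_b$. Let $\Sigma$ be a multisection of $Y$, of degree $n$. The rational map $Y\dashrightarrow J$ given by $P\mapsto nP-\Sigma$ has degree $n^2$ and pulls $\xi$ back to $n\xi$. On a resolution of this map, the pullback of $\tilde\xi_J$ is orthogonal to all vertical curves. So it agrees with the pullback of $n\tilde\xi_Y$ modulo $\Q F$. Taking squares gives $\tilde\xi_J^2=\tilde\xi_Y^2$.
\end{proof}

\section{The geometric Picard lattice of $S$}

In this section $p\neq2$ and $V=A[2]$. A class $L\in H^2(A,\Z_2(1))$ reduces modulo $2$ to an alternating form $\bar L\in\Alt V$. The Pfaffian is a non-degenerate quadratic form on $\Alt V$, and $\frac12L^2\equiv\Pf\bar L\pmod 2$. Its non-trivial zeros are the forms $\omega_H$, where $H\subset V$ is a plane and $\omega_H$ is the form with radical $H$.

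A form is orthogonal to $\omega_H$ exactly when it vanishes on $H\times H$. Thus $\omega_H^\perp/\langle\omega_H\rangle$ is the space of pairings $V/H\times H\to\F_2$. In cases (i) and (ii) the plane $H$ is isotropic for $\bar\Theta$. So $\bar\Theta$ identifies this space with $\End(V/H)$, and $\Pf$ becomes $\det$. Since $\bar L(x,y)=\bar\Theta(\varphi_Lx,y)$, we obtain a description that does not involve the polarisation:
\begin{equation}\label{eq:Lambda}
\Lambda(A,H)=\big\{(L,\kappa)\in\NS(A)\times K^\vee:\ \bar L\in\omega_H^\perp,\ \ \bar L\equiv\bar\kappa \bmod\omega_H\big\}.
\end{equation}

We use two results of Nikulin \cite[1.6.1, 1.13.3]{Ni79}. Primitive sublattices that are orthogonal complements in an even unimodular lattice, over $\Z$ or $\Z_2$, have opposite discriminant forms. An even indefinite lattice whose rank exceeds the length of its discriminant group by at least two is determined by its signature and discriminant form. Recall also that, by the Kummer sequence, $\NS\otimes\Z_2$ is primitive in $H^2(\,\cdot\,,\Z_2(1))$.

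\begin{lemma}\label{l:disc}
The lattice $\Lambda(A,H)$ is even, of signature $(1,15+\rho(A))$. The odd part of its discriminant form is that of $\NS(A)\otimes\Z[\frac12]$ with the form $\frac12L^2$. The $2$-part is opposite to that of
\[ T_2(A,H)=\big\{\tau\in H^2(A,\Z_2(1)):\ \tau\perp\NS(A),\ \ \bar\tau\in\{0,\omega_H\}\big\}\]
with the form $\frac12\tau^2$. These data determine $\Lambda(A,H)$. Its isometry class does not change if in \eqref{eq:Lambda} we take for $K$ any even negative definite lattice of rank $16$, with any isometry $K^\vee/K\cong\omega_H^\perp/\langle\omega_H\rangle$.
\end{lemma}
\begin{proof}
Let $K$ be any such lattice. Both $\frac12L^2$ and $\kappa^2$ are congruent to $\Pf\bar L$, so \eqref{eq:Lambda} is even. It contains $2\NS(A)\oplus K$ with index a power of two. This gives the signature and the odd part. It also bounds the length of the discriminant group by $\rho(A)+4$, so Nikulin's uniqueness theorem applies.

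Now replace $\NS(A)$ by $H^2(A,\Z_2(1))$ and $K$ by $K\otimes\Z_2$ in \eqref{eq:Lambda}. The result is an even $\Z_2$-lattice. Its projection to $H^2$ has kernel $K\otimes\Z_2$ and image of index two. Up to a unit its determinant is thus $2^4\cdot2^2\cdot2^{-6}=1$. In this unimodular lattice $\Lambda(A,H)\otimes\Z_2$ is primitive, and its orthogonal complement consists of the pairs $(\tau,0)$ with $\tau\in T_2(A,H)$.
\end{proof}

We recall the cohomology of a Kummer surface from \cite{Ni75} and \cite[Chapter VIII]{BHPV}. Let $\Pi$ be the primitive closure of the span of the $N_v$. There is an isometry $\Pi^\vee/\Pi\cong(\Alt V,\Pf)$ that sends the half sum of the $N_v$ over a coset of a plane $H$ to $\omega_H$. Over $\C$ one has
\begin{equation}\label{eq:Km}
H^2(Y,\Z)=\{(L,\kappa)\in H^2(A,\Z)\times\Pi^\vee:\ \bar L=\bar\kappa\},
\end{equation}
with $(L,\kappa)^2=\frac12L^2+\kappa^2$. For odd $p$ the surface $A$ and the Kummer construction lift to characteristic zero, so \eqref{eq:Km} holds with coefficients in $\Z_2(1)$ whenever $p\ne2$. After inverting $2$ we have $\Pic Y=\NS(A)\oplus\Pi$. By primitivity at $2$ it follows that
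\[ \Pic Y=\{(L,\kappa)\in\NS(A)\times\Pi^\vee:\ \bar L=\bar\kappa\}.\]

\begin{lemma}\label{l:neighbour}
Let $H'$ be a coset of $H$, and put $\epsilon=\frac12\sum_{v\in H'}N_v$ and
\[ \Lambda'=\{D\in\Pic Y:\ D\cdot\epsilon\in\Z\}+\Z\epsilon .\]
Then $\Lambda'\cong\Lambda(A,H)$. If $h,F\in\Pic Y$ satisfy \eqref{eq:fibre}, then also $\Lambda'\cong U\oplus F^\perp/\Z F$.
\end{lemma}
\begin{proof}
We have $\epsilon\in\Pi^\vee$, $\epsilon^2=-2$ and $\bar\epsilon=\omega_H$. So $\Pi+\Z\epsilon$ is an even lattice with discriminant form $\omega_H^\perp/\langle\omega_H\rangle$. Using it in place of $K$ in \eqref{eq:Lambda} gives exactly $\Lambda'$. The first claim now follows from Lemma~\ref{l:disc}.

The vector $F/2=h-\epsilon\in\Lambda'$ is isotropic, and $(F/2)\cdot N_v=1$ for $v\in H'$. Hence $\Lambda'\cong U\oplus(F/2)^\perp/\Z(F/2)$. The orthogonal complement of $F/2$ in $\Lambda'$ is $F^\perp+\Z(F/2)$. Since $F/2\notin\Pic Y$, the quotient is $F^\perp/\Z F$.
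\end{proof}

\begin{proof}[Proof of Theorem A for $p\neq2$]
In case (i), combine Proposition~\ref{p:geom} and \eqref{eq:fibre} with Lemmas~\ref{l:jac} and~\ref{l:neighbour}.

In case (ii) we have $S=Y$. Take a coset $H'\neq H$ and the class $h=(2\Theta,-N_0)$, and define $F$ by \eqref{eq:fibre}. If $L$ is the class of a factor of $A$, then $\bar L$ does not vanish on $H\times H$. So a class $(L,\kappa)\in\Pic Y$ has odd intersection number with $F$. As $N_v\cdot F=2$ for $v\in H'$, some class has intersection number $1$ with $F$. Therefore $\Pic Y\cong U\oplus F^\perp/\Z F$, which is $\Lambda(A,H)$ by Lemma~\ref{l:neighbour}.
\end{proof}

This also settles Henn's question for the whole family when $p\ne2$.

\begin{corollary}\label{c:uni}
For $p\neq2$, the surface \eqref{eq:F} is unirational if and only if $p>0$ and $A$ is supersingular.
\end{corollary}
\begin{proof}
A unirational surface has $\rho=b_2$, and for odd $p$ the Kummer surface of a supersingular abelian surface is unirational \cite{Sh77}. Now $\rho(S)=22$ means that $\rho(A)=6$, that is, $A$ is supersingular. Moreover $Y$ dominates $S$, by the map in the proof of Lemma~\ref{l:jac}.
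\end{proof}

\section{Special fibres in characteristic two}

\subsection{The case $t\ne0$}\label{ss:ord}
Here $A$ is ordinary. So $A/\pm1$ has four singular points, all of type $D_4$, and $Y$ is a K3 surface \cite{Kat}. By Proposition~\ref{p:geom} we have $S=Y$.

\begin{proposition}
We have $\Pic Y\cong\Lambda(A,H)$.
\end{proposition}
\begin{proof}
Let $\mathcal A$ be the canonical lift of $A$ to the Witt vectors, and let $\tilde A$ be its geometric generic fibre. The polarisation and all endomorphisms lift \cite[Appendix]{Me}, so $\NS(\tilde A)=\NS(A)$. The connected part of $\mathcal A[2]$ gives a subgroup $\tilde H\subset\tilde A[2]$ that is stable under all endomorphisms. Hence $\Lambda(A,H)=\Lambda(\tilde A,\tilde H)$. This lattice projects onto $\NS(A)$ with kernel $K$, so
\begin{equation}\label{eq:det}
|\det\Lambda(A,H)|=2^{4-\rho(A)}|\det\NS(A)| .
\end{equation}
By Lemma~\ref{l:neighbour} it is isometric to $\Pic\Km(\tilde A)+\Z\epsilon$.

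The quotient $\mathcal A/\pm1$ is flat with special fibre $A/\pm1$, see \cite{LS}. After a finite base change it has a simultaneous minimal resolution \cite{Ar,LS}, and specialisation embeds $\Pic\Km(\tilde A)$ in $\Pic Y$. The four curves $N_v$ belonging to a coset of $\tilde H$ specialise to four orthogonal roots in one of the exceptional lattices $D_4(-1)$. Half the sum of four orthogonal roots of $D_4$ lies in $D_4$. So $\epsilon$ also specialises to $\Pic Y$, and $\Lambda(A,H)$ embeds in $\Pic Y$.

Let $R=D_4(-1)^4$ be the span of the exceptional curves. Then $\Pic Y/R$ is the Picard group of the smooth part of $A/\pm1$. Over this part $A$ is an \'etale double cover, whose only invertible functions are the constants. The kernel of the pullback $\Pic Y/R\to\Pic A$ is therefore $\Hom(\Z/2,k^*)=0$.

If $D\in\Pic Y$ pulls back to $L$, the projection of $D$ orthogonal to $R$ has square $\frac12L^2$. So the kernel of $\Pic Y\to\NS(A)$ is the primitive closure $\bar R$ of $R$. It follows that $\Pic Y$ has the same rank as $\Lambda(A,H)$. The group $\bar R/R$ embeds in the group of symmetric elements of $\Pic^0A$, which has order four. Thus $|\det\bar R|\ge2^4$, and $|\det\Pic Y|$ is at least the number \eqref{eq:det}. So the embedding has index one.
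\end{proof}

\subsection{The case $t=0$}
Put $c=a_3$, $n=a_1+a_2$ and $m=\sqrt{a_1a_2}$. In the coordinates $u=a_1\mu_2/(m\mu_1)$, $x=\mu_3(a_1/\mu_1+a_2/\mu_2)$ and $y=xw$, equation \eqref{eq:D} reads
\begin{equation}\label{eq:qe}
y^2=x(x+c)(x+g),\qquad g=n+m(u+u^{-1}).
\end{equation}

We recall some facts on quasi-elliptic surfaces $y^2=x^3+b_4x+b_6$ from \cite{It}. The discriminant is $\Delta=b_4(b_4')^2+(b_6')^2$, and the equation is minimal wherever $\Delta$ has order less than $12$. At points where $\Delta$ has order $0,1,4,6$, the fibre has type $II$, $III$, $I_0^*$, $I_2^*$ respectively. The Picard number equals $b_2$, and the Mordell--Weil group $G$ is a finite $2$-group.

Shifting $x$ by $g+c$ and clearing denominators, we get $b_4=u^4(g^2+gc+c^2)$ and $b_6=u^6gc(g+c)$. Hence
\[ \Delta=c^2m^2u^6(u+1)^4\,(mu^2+nu+m)\big(mu^2+(n+c)u+m\big).\]
The fibre at $\infty$ has the same type as the one at $0$, by the symmetry $u\mapsto1/u$. So the equation is everywhere minimal when $b_4,b_6$ are viewed as forms of degrees $8,12$, and $S$ is a K3 surface with $\rho=22$. The reducible fibres and the determinant of $\Pic S$ are as follows.
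\[\begin{array}{|c|c|c|}
\hline
\text{Condition}&\text{Reducible fibres}&2^{2\sigma}\\ \hline\hline
n\ne0,c& 2I_2^*+I_0^*+4III& 2^{10}/|G|^2\\ \hline
n\in\{0,c\}& 3I_2^*+2III&2^{8}/|G|^2\\ \hline
\end{array}\]

\begin{lemma}
We have $|G|=8$ if $m^2\in\{cn,\,cn+c^2\}$, and $|G|=4$ otherwise.
\end{lemma}
\begin{proof}
Let $I\subset G$ consist of the zero section $O$ and the sections disjoint from it. The latter are given by the Laurent polynomials
\[x=\alpha_2u^2+\alpha_1u+\beta+\alpha_{-1}u^{-1}+\alpha_{-2}u^{-2}\]
for which the right side of \eqref{eq:qe} contains no odd power of $u$. This means that
\begin{align*}
\alpha_2^2(\alpha_1+m)&=0,\\
\alpha_2^2(\alpha_{-1}+m)+\alpha_1^2(\alpha_1+m)&=cm\alpha_2,\\
\alpha_1^2(\alpha_{-1}+m)+\beta^2(\alpha_1+m)&=c(n\alpha_1+m\beta+m\alpha_2),
\end{align*}
and that the same equations hold with all indices negated. The first two equations force $\alpha_{\pm1}\in\{0,m\}$. If $\alpha_1=\alpha_{-1}$, the solutions are $x=0,c,g$. If $(\alpha_1,\alpha_{-1})=(m,0)$, the system becomes
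\[ \alpha_{-2}=0,\qquad\alpha_2,\beta\in\{0,c\},\qquad m^2=c(n+\beta+\alpha_2).\]
The case $(0,m)$ is symmetric. So $|I|=8$ if $m^2\in\{cn,cn+c^2\}$, and $|I|=4$ otherwise.

A section $P\ne O$ has height zero, so its local contributions add up to $4+2P\cdot O$. Fibres of type $III$, $I_0^*$, $I_2^*$ contribute at most $\frac12$, $1$, $\frac32$. Thus $P\notin I$ is possible only in the first row of the table, and only if $P$ meets the non-identity component of all four fibres of type $III$.

The sections $x=0,c,g$ form, together with $O$, a subgroup of order four. Each of the three passes through the singular point of a Weierstrass fibre with $g=0$ or $g=c$. So each coset of this subgroup has at most one element outside $I$, and $|I|\le|G|\le\frac43|I|$. As $|G|$ is a power of two, $G=I$.
\end{proof}

The second row of the table occurs when $(a_1+a_2)s_1=0$, and $|G|=8$ when $(a_1+a_3)(a_2+a_3)s_2=0$. Starting from $\sigma=3$, each of these two conditions lowers $\sigma$ by one. If $a_1=a_2$ then $s_2\neq0$, and if $s_1=0$ then the $a_i$ are distinct. So both conditions hold exactly when $a_1=a_2=a_3$ or $s_1=s_2=0$. This completes the proof of Theorem A.

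\section{The members of Picard number 20}

In this section $k=\C$, and $T(\cdot)$ denotes the transcendental lattice with its Hodge structure.

\begin{lemma}\label{l:T}
In case \textup{(i)}, $T(S)$ contains $T(A)(2)$ with index at most two. Conversely, let $A$ be the Jacobian of any smooth curve of genus two. Then every even overlattice of index two of $T(A)(2)$ is Hodge isometric to some $T(S_{a,t})$.
\end{lemma}
\begin{proof}
The Jacobian fibration $S$ is a moduli space of sheaves on $Y$, and Mukai's theorem gives a Hodge isometry $H^2(S,\Z)\cong U\oplus F^\perp/\Z F$. Here $F^\perp$ is taken in $H^2(Y,\Z)$ and $U$ is algebraic; see \cite{Mu}, \cite[\S2]{Ke}. So $T(S)$ consists of the $\tau\in T(Y)\otimes\Q$ such that $\tau+\nu F\in H^2(Y,\Z)$ for some $\nu\in\Q$. Intersecting with $N_v$ for $v\in H'$ shows that $2\nu\in\Z$. Since $F/2=h-\epsilon$, formula \eqref{eq:Km} gives
\[ T(S)=\{\tau\in T(A):\ \bar\tau\in\{0,\omega_H\}\},\quad\text{with the form }\tfrac12\tau^2 .\]
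With this form the sublattice $2T(A)$ is $T(A)(2)$, which proves the first claim.

An even overlattice of index two is $2T(A)+\Z\tau$, where $\tau\in T(A)$ satisfies $\bar\tau\neq0$ and $\Pf\bar\tau=0$. So $\bar\tau=\omega_H$ for a plane $H$, which is isotropic for $\bar\Theta$ because $\tau\cdot\Theta=0$. Each of the fifteen isotropic planes comes from a factorisation $G_1G_2G_3$ of the sextic. This factorisation defines $(a,t)$ by the formulas in (i).
\end{proof}

K3 surfaces with $\rho=20$ and abelian surfaces with $\rho=4$ both correspond bijectively, through $T$, to oriented positive definite even lattices of rank two. Each such abelian surface is a product $E_1\times E_2$ of isogenous curves with complex multiplication \cite{SI,SM}. Kani \cite{Kan} proved that such a product fails to be the Jacobian of a smooth curve exactly when the degree form on $\Hom(E_1,E_2)$ is equivalent to one of the following fifteen forms:
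\begin{equation}\label{eq:kani}
\begin{gathered}
d[1,1,1]\ \ (d=1,2,4,6,10),\qquad d[1,0,1]\ \ (d=1,2,6),\\
[1,1,2],\ \ [1,1,4],\ \ 2[1,1,3],\ \ 2[1,1,9],\ \ 2[1,0,2],\ \ 2[1,0,5],\ \ 2[2,0,3].
\end{gathered}
\end{equation}
Since $\NS(E_1\times E_2)=U\oplus\Hom(E_1,E_2)(-1)$, the lattices $T(E_1\times E_2)$ and $\Hom(E_1,E_2)$ lie in the same genus. Each form in \eqref{eq:kani} is alone in its genus, as the class numbers involved are at most two. So $A$ fails to be a Jacobian exactly when $T(A)$ is in the list \eqref{eq:kani}.

\begin{proof}[Proof of Theorem B]
Let $Q=[\alpha,\beta,\gamma]$. If $Q\equiv0\pmod2$, the surface is the Kummer surface of a product. These Kummer surfaces are exactly the members arising in case (ii), and none of the $18$ forms is divisible by two. From now on let $Q\not\equiv0\pmod 2$.

Call $q$ a \emph{partner} of $Q$ if $q$ is integral and $2q$ is the restriction of $Q$ to a sublattice of index two. This relation is symmetric, and the partners of $Q$ come from the non-trivial zeros of $Q$ modulo $2$. By Lemma~\ref{l:T}, the surface occurs if and only if $Q$ has a partner outside \eqref{eq:kani}.

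If $\alpha\beta\gamma$ is odd, there is no partner. Otherwise there is one if $\beta$ is even, and there are two if $\beta$ is odd. We run through the three sublattices of index two for each $q$ in \eqref{eq:kani}, and record the partners that are not divisible by two.
\[\begin{array}{|c|c||c|c|}
\hline
q&Q&q&Q\\ \hline\hline
{[1,0,1]}&[1,0,1]&2[1,1,3]&[1,0,11],\ [3,2,4]\\ \hline
{[1,1,2]}&[1,1,2]&2[1,1,9]&[1,0,35],\ [4,2,9]\\ \hline
{[1,1,4]}&[2,1,2]&2[1,0,2]&[1,0,8],\ [3,2,3]\\ \hline
2d[1,1,1],\ d=1,3,5&d[1,0,3]&2[1,0,5]&[1,0,20],\ [4,0,5]\\ \hline
2d[1,0,1],\ d=1,3&d[1,0,4]&2[2,0,3]&[3,0,8],\ [5,2,5]\\ \hline
\end{array}\]
The forms $[1,1,1]$ and $4[1,1,1]$ contribute nothing. Only two forms $Q$ in the table have odd $\beta$. Both partners of $[1,1,2]$ are equivalent to $[1,1,2]$, and both partners of $[2,1,2]$ are equivalent to $[1,1,4]$. So the exceptions are exactly the $18$ forms $Q$ of the table.
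\end{proof}

\section{Return to the Ap\'ery--Fermi pencil}

\begin{lemma}\label{l:product}
Let $p\neq2$, and let $\psi\colon E_1\to E_2$ be an isogeny of elliptic curves of odd degree. Let $H_1\subset E_1$ have order two, and put $H_2=\psi(H_1)$ and $E_3=E_2/H_2$. Then
\[ \Lambda(E_1\times E_2,H_1\times H_2)\cong U\oplus E_8(-1)^2\oplus\Hom(E_1,E_3)(-1).\]
\end{lemma}
\begin{proof}
The signatures agree, so by Lemma~\ref{l:disc} it suffices to compare discriminant forms. Let $\pi\colon E_2\to E_3$ be the quotient map and put $\theta(f)=\frac12\pi f$. Then $2\deg\theta(f)=\deg f$, and $\theta$ is a bijection from $\Hom(E_1,E_2)$ to $\Hom(E_1,E_3)$ after inverting $2$. This identifies the odd parts.

Write $\Hom_2$ for homomorphisms of $2$-adic Tate modules. Then $H^2(E_1\times E_2,\Z_2(1))=U\oplus\Hom_2(E_1,E_2)(-1)$. The lattice $T_2$ of Lemma~\ref{l:disc} consists of the $f\in\Hom_2(E_1,E_2)$ orthogonal to $\Hom(E_1,E_2)$ with
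\[ f(E_1[2])\subset H_2,\qquad f(H_1)=0,\]
and it carries the form $-\deg f$. The first condition says that $\theta(f)$ is integral.

The second condition follows from the first. Indeed, $\hat\psi f$ maps $E_1[2]$ into $H_1$, so it acts on $H_1$ by its trace. This trace is the product of $f$ with $\psi$, which is zero.

Hence $\theta$ maps $T_2$ isometrically onto the orthogonal complement of $\Hom(E_1,E_3)$ in the even unimodular lattice $\Hom_2(E_1,E_3)(-1)$. This identifies the $2$-parts.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $p=2$ and $t=0$ the claim is part of Theorem A. For $p=3$ and $t=0$ we can take $e=e'=(0,1,-1)$ in (ii). Then $A$ is the square of the supersingular curve $y^2=x^3-x$, so $|\det\NS(A)|=9$ and $\sigma=1$.

In the remaining cases an admissible $r$ exists. For $t=0$ take $r=-3$. For $t\neq0$ take any root of $(r^2-9)^2=t^2r(r-1)(r-9)$ if $p\ne2,3$, of $(r+1)^2=t^2r$ if $p=2$, and of $r^2=t^2(r-1)$ if $p=3$. The curve $E$ has discriminant $r^2(r-1)^3(r-9)\ne0$. The points $P_3=(0,0)$ and $P_2=(-1,-1)$ have orders three and two. Put
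\[\eta=\frac{1-r}{r-3},\qquad n=\frac{1-r}{(r-3)^3}.\]
With $x=\eta\xi$ and $y=(r-1)\zeta$, the equation of $E$ becomes $\zeta^2+(1-\xi)\zeta=n\xi^3$.

Take linear forms $z_1,z_2,z_3$ on $\P^1$ with $z_1,z_2$ independent and $z_1+z_2+z_3=0$. The forms $q=z_1^2+z_1z_2+z_2^2$ and $e=z_1z_2z_3$ are symmetric in the $z_i$, and $e=z_i^3-qz_i$. Consider the curve
\[ C\colon\ y^2+ey=nq^3 .\]

\emph{Step 1: we may take for $A$ the Jacobian of $C$.}
Let $p\neq2$ and put $G_i=z_i^2+\eta q$. Then $G_1G_2G_3=e^2+\eta(\eta+1)^2q^3=(2y+e)^2$, and
\begin{gather*}
\disc G_i=\frac{(r-1)(r-9)}{(r-3)^2},\qquad \Res(G_j,G_l)=\frac{4r}{(r-3)^2},\\
\det(G_1,G_2,G_3)=\pm\frac{r+3}{r-3}.
\end{gather*}
After rescaling, these are data of type (i) for $a=(1,1,1)$ and the given $t$.

Let $p=2$ and take $z=(x,x+1,1)$. Put $u=x^2+x$ and $\beta=1/(r+1)$. Then $C$ is birational to $y^2+y=\beta^2(u+1+u^{-1}+u^{-2})$. Modulo terms $f^2+f$, the right side equals
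\[(\beta^2+\beta)\Big(\frac1x+\frac1{x+1}+x\Big).\]
As $\beta^2+\beta=t^{-2}$, this is the curve in (iii).

\emph{Step 2: $A$ is a product.}
There are three maps of degree two
\[\pi_i\colon C\to E,\qquad(\xi,\zeta)=(q/z_i^2,\ y/z_i^3).\]
The three images of a point lie on the line $e\zeta=y(1-\xi)$, so $\pi_1+\pi_2+\pi_3=0$. We have $\pi_{i*}\pi_i^*=2$, and $\pi_{i*}\pi_j^*=\pi_{i*}\pi_l^*$ by symmetry. Hence $\pi_{i*}\pi_j^*=-1$ for $i\ne j$. The map $\pi_1^*+\pi_2^*\colon E^2\to A$, composed with its dual, is thus $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$. So it is an isogeny of degree three.

The divisor $\pi_i^*(P_3)=\{q=y=0\}$ does not depend on $i$, and the divisors $\pi_i^*(O)=\{z_i=0\}$ are linearly equivalent. So the kernel of this isogeny is generated by $(P_3,-P_3)$. Let $\psi\colon E\to E_2=E/\langle P_3\rangle$ be the quotient map. Then $(P,P')\mapsto(P+P',\psi P')$ induces an isomorphism $A\cong E\times E_2$.

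\emph{Step 3: the subgroup $H$.}
For $p\neq2$ the divisor $\pi_i^*(P_2)$ consists of the two Weierstrass points of $G_i$. So $H=\langle P_2\rangle\times\langle\psi P_2\rangle$, and the theorem follows from Theorem A and Lemma~\ref{l:product}.

For $p=2$ we have $H=\mu_2\times\mu_2$. As in Subsection~\ref{ss:ord} we may pass to canonical lifts. Applying Lemma~\ref{l:product} to the lift of $\hat\psi\colon E_2\to E$, we obtain the formula with $\Hom(E_2,E^{(2)})$ in place of $\Hom(E,E')$, where $E^{(2)}=E/\mu_2$ is the Frobenius twist. The isogeny $E_2\to E'$ is \'etale of degree two, so its dual is inseparable and $E_2\cong E'^{(2)}$. Therefore $\Hom(E_2,E^{(2)})\cong\Hom(E',E)\cong\Hom(E,E')$ as lattices.
\end{proof}

We end with the surface $B$ itself. For $t=2$ the equation for $r$ is $(r^2-2r+9)^2=0$. For $r=1+2\sqrt{-2}$ one finds $j(E)=j(E')=8000$, so $\Hom(E,E')\cong\Z[\sqrt{-2}]=\langle2\rangle\oplus\langle4\rangle$. This recovers the theorem of Festi and van Straten.

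The same $r$ stays admissible modulo a suitable prime above any odd $p$, and there $E\cong E'$ still holds. Deuring's reduction theorem and Corollary~\ref{c:uni} now give the following.

\begin{corollary}
If $p\equiv1,3\pmod8$, the K3 model of $B$ in characteristic $p$ has Picard lattice $U\oplus E_8(-1)^2\oplus\langle-4\rangle\oplus\langle-2\rangle$ and is not unirational. If $p\equiv5,7\pmod 8$, it has Picard number $22$ and Artin invariant $1$, and it is unirational.
\end{corollary}

\end{document}
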